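\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\simul}{\mathsf{Sim}}
\newcommand{\Card}{\mathtt{Card}}
\newcommand{\Ord}{\mathtt{Ord}}
\newcommand{\Ex}{\operatornamewithlimits{\mathbf{E}}}
\newcommand{\Prob}{\operatorname{\mathbf{Pr}}}
\newcommand{\dtv}{d_{\mathsf{TV}}}
\newcommand{\tower}{\mathbin{\uparrow\uparrow}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}

\title{Online Ordinal Problems: A Short Proof of the Optimality of Comparison-based Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

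\begin{document}

\maketitle

\begin{abstract}
Gravin, Sun, and Tang proved that numerical values are of almost no use in an online problem whose reward depends on the values only through their ranking. For $n$ arrivals, a single distribution over subsets of $[N]$ limits the advantage of every algorithm over comparison-based algorithms to a factor $1+\eps$, where $N=O(n^3\cdot n!\cdot n!/\eps)\tower(n-1)$.

We give a short, self-contained proof. The comparison-based algorithm guesses the values online, by changing one digit of an earlier guess and redrawing the digits below it. One induction computes the chance that all guesses are correct, and the theorem follows by adding up these chances. No total variation estimates are needed. The proof also lowers the range to $N=\lceil n^2/\eps\rceil\tower(n-1)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the secretary problem, a player compares candidates as they arrive and tries to stop at the best one. In the game of googol, the player also sees a numerical value for each candidate. Ferguson~\cite{Ferguson} and Gnedin~\cite{Gnedin} showed that an adversary can choose the values so that they give little or no help. Gravin, Sun, and Tang~\cite{GST} extended this conclusion to every online problem with a rank-based reward. We derive their theorem from the following game.

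\begin{tcolorbox}[frame empty]
\textbf{Guessing the Numbers.} There are $n$ distinct numbers from $[N]=\{1,\dots,N\}$, arriving one at a time. The player never sees them. At each arrival she is told how many earlier numbers are smaller than the new one, and she writes down a guess for its value. She wins if all $n$ guesses are correct.
\end{tcolorbox}

Of course, she will rarely win. What matters is \emph{how rarely}. We construct a distribution $\F$ over sets and a strategy that wins on each set $S$, in each arrival order, with probability at least $\F(S)/(1+\eps)$. Her guesses are then almost as good as a true sample from $\F$, and she can feed them to any algorithm that expects to see values.

\subsection{Model: Online Ordinal Problems}
\label{sec:model}

We use the model of~\cite{GST}. There are $n$ elements with distinct values $\vv=(v_1,\dots,v_n)\in[N]^n$. We write $\vv=(S,\sigma)$, where $S$ is the set of values and the permutation $\sigma$ is their ranking. The elements arrive in an order $\pi$. At step $k$ an algorithm sees the identity $\pi(k)$ and the value $v_{\pi(k)}$, and takes an action $a_k$. The sequence $\mathbf{a}=(a_1,\dots,a_n)$ must lie in a fixed feasible set $\mathcal{A}$.

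\paragraph{Ordinal Tasks.} An \emph{ordinal task} has a reward $R(\mathbf{a},\sigma,\pi)\ge0$ that does not depend on $S$. For example, in the game of googol the reward is $1$ if the accepted element has the top rank, and $0$ otherwise.

\paragraph{Ordinal Algorithms.} An algorithm is \emph{ordinal} if each action depends only on the identities and the relative order of the elements seen so far. Let $\Ord$ be the class of ordinal algorithms and $\Card$ the class of all (\emph{cardinal}) algorithms. A randomized algorithm is a mixture of deterministic ones, so the best expected reward against a fixed input distribution is the same with or without randomization. If there are infinitely many actions, maxima over algorithms are to be read as suprema.

\subsection{Our Contributions}
\label{sec:results}

We prove the main theorem of~\cite{GST} (Theorems~1.1 and~3.1 there), with a smaller range. Define the tower of exponents by $B\tower0=1$ and $B\tower k=B^{B\tower(k-1)}$.

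\begin{theorem}
\label{thm:main}
Let $n\ge2$, $0<\eps\le1$, and $N=\lceil n^2/\eps\rceil\tower(n-1)$. There is a distribution $\F$ over $n$-element subsets of $[N]$, depending only on $n$ and $\eps$, with the following property. For every $n$-round ordinal task, every distribution $\mathcal{D}_\sigma$ of rankings, and every distribution $\mathcal{D}_\pi$ of arrival orders,
\[
\max_{\alg\in\Card}\ \Ex_{S,\sigma,\pi}\bigl[R(\alg((S,\sigma),\pi),\sigma,\pi)\bigr]
\ \le\ (1+\eps)\max_{\alg\in\Ord}\ \Ex_{\sigma,\pi}\bigl[R(\alg(\sigma,\pi),\sigma,\pi)\bigr],
\]
where $S\sim\F$, $\sigma\sim\mathcal{D}_\sigma$, and $\pi\sim\mathcal{D}_\pi$ are independent.
\end{theorem}

The case $n=1$ is trivial, and for $\eps>1$ one can use $\eps=1$. Our proof gives the comparison separately for each fixed pair $(\sigma,\pi)$, with an explicit simulation.

\paragraph{Comparison with the original proof.} The argument in~\cite{GST} has four stages.
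\begin{enumerate}
\item An induction, using total variation estimates for sums of uniform variables, builds a random set whose $(n-1)$-element subsets are hard to tell apart.
\item A hybrid argument extends this to subsets of every size. The resulting property is called \emph{order statistics indistinguishability} (OSI).
\item An ordinal algorithm simulates a cardinal one by repeated conditional sampling, and a second induction bounds the accumulated error.
\item The additive error is converted to a multiplicative one, at the cost of a factor $n!\cdot n!$ in the base of the tower.
\end{enumerate}
We keep the recursive shape of the first stage, but build the simulation in the same induction as the distribution. Working with digits in place of sums makes the probabilities exact products. The resulting bound holds set by set and is already multiplicative, so the other three stages are not needed. The OSI property becomes a by-product (Corollary~\ref{cor:osi}).

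\subsection{Related Work}
\label{sec:related}

The closest works are~\cite{GST} and the earlier paper of Jakobsen~\cite{Jakobsen}, who constructed OSI sets in connection with the timing of extensive-form games~\cite{JSC}. Both use a random set of $n-1$ numbers as the scales of the gaps between $n$ numbers, and we take this idea from them. Both also prove tower lower bounds. For fixed $n$, Jakobsen determines the range needed for OSI up to the constant at the top of the tower. Running a cardinal algorithm on fabricated values is the approach of~\cite{GST}, whose separate analysis of the game of googol also fabricates gaps online from their scales.

Recording a pair of numbers by the highest digit at which they differ is the device behind the Erd\H{o}s--Hajnal stepping-up lemma (see~\cite{GRS}). Bounding a nonnegative reward by dominating a family of distributions with a single one is familiar from maximal leakage~\cite{IWK}. Our guessing strategy is similar in spirit to the order-independent online matroid embeddings of Cristi et al.~\cite{CDKPP}. We use no result from any of these works.

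Another route from cardinal to ordinal algorithms goes through Ramsey's theorem~\cite{MSM,CDFS,EFGT,CKZ}. It starts from a given algorithm and finds values on which that algorithm is nearly ordinal, whereas Theorem~\ref{thm:main} fixes one distribution for all tasks and algorithms. Recent impossibility results for the knapsack secretary problem~\cite{BCFT} and for secretaries with predictions~\cite{BCGY} adapt the OSI-based simulation of~\cite{GST}.

\subsection{Road Map}
Section~\ref{sec:guessable} constructs the distribution and the guessing strategy. Section~\ref{sec:universal} deduces Theorem~\ref{thm:main} and, separately, the OSI property. Section~\ref{sec:open} lists two questions.

\section{Guessable Sets}
\label{sec:guessable}

The \emph{relative ranks} of a sequence $\uu=(u_1,\dots,u_n)$ of distinct numbers are
\[
r_k=\bigl|\{i<k : u_i<u_k\}\bigr|,\qquad k=1,\dots,n.
\]
A \emph{guesser} is a randomized online procedure that, at each step $k$, reads $r_k\in\{0,\dots,k-1\}$ and outputs a guess $x_k\in[N]$. The guesses are not required to be distinct or to respect the ranks.

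\begin{lemma}
\label{lem:guess}
Let $B\ge2$ and $n\ge1$ be integers, $N=B\tower(n-1)$, and $c_n=(1-1/B)^{n(n-1)/2}$. There are a distribution $\F_n$ over $n$-element subsets of $[N]$ and a guesser $\G_n$ such that, for every $n$-element set $S\subseteq[N]$ and every ordering $\uu$ of $S$,
\[
\Prob\bigl[\G_n\text{ outputs }\uu\text{ when given the relative ranks of }\uu\bigr]\ \ge\ c_n\,\F_n(S).
\]
\end{lemma}

\paragraph{Warm up for $n=2$.} Here $N=B$. Let $\F_2$ be uniform over the $B-1$ pairs $\{a,a+1\}$. Guess $x_1$ uniformly, and then guess $x_1+1$ or $x_1-1$ (cyclically) according to whether the second number is larger or smaller. On each such pair, in either order, this wins with probability $\frac1B=c_2\cdot\frac1{B-1}$. In general we make the same move on a single digit, and the guesser for $n-1$ numbers chooses the digit.

\begin{proof}[Proof of Lemma~\ref{lem:guess}]
We use induction on $n$. For $n=1$, take $S=\{1\}$ and guess $1$.

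Let $n\ge2$ and $L=B\tower(n-2)$, so that $N=B^L$. Identify $x\in[N]$ with the $L$ base-$B$ digits of $x-1$, in positions numbered from $1$ (least significant) to $L$. An \emph{up-step from $x$ at position $t$} keeps the digits above position $t$, adds $1$ modulo $B$ to the digit in position $t$, and redraws the $t-1$ lower digits uniformly at random. A \emph{down-step} is the same, except that it subtracts $1$. Each has $B^{t-1}$ equally likely outcomes, and every step uses fresh randomness.

\paragraph{The Distribution.} We sample $S=\{s_1,\dots,s_n\}\sim\F_n$ as follows.
\begin{tcolorbox}[frame empty]
\begin{enumerate}
\item Draw a set of $n-1$ positions $T=\{t_2<\dots<t_n\}\subseteq[L]$ from $\F_{n-1}$.
\item Draw $s_1$ uniformly from the $N(1-1/B)^{n-1}$ numbers that do not have the digit $B-1$ in any position of $T$.
\item For $j=2,\dots,n$, let $s_j$ be an up-step from $s_1$ at position $t_j$.
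\end{enumerate}
\end{tcolorbox}
If $i<j$, then $s_i$ has the same digits as $s_1$ in positions $t_j$ and above. Hence, for all $i<j$,
\begin{equation}
\label{eq:pair}
\text{$s_i$ and $s_j$ agree above position $t_j$, and in position $t_j$ the digit of $s_j$ is larger by $1$.}
\end{equation}
In particular $s_1<\dots<s_n$, and $S$ determines $T$. Each $S$ in the support therefore has probability
\begin{equation}
\label{eq:mass}
\F_n(S)=\F_{n-1}(T)\cdot\frac{1}{N(1-1/B)^{n-1}}\cdot\prod_{t\in T}B^{1-t}.
\end{equation}

\paragraph{The Guesser.} The guesser $\G_n$ runs one copy of $\G_{n-1}$, starting at the second arrival.
\begin{tcolorbox}[frame empty]
\begin{enumerate}
\item Draw $x_1$ uniformly from $[N]$.
\item At step $k\ge2$, give $\max(r_k-1,0)$ to $\G_{n-1}$ and receive a position $p_k\in[L]$. Starting from $\min(x_1,\dots,x_{k-1})$, obtain $x_k$ by an up-step at position $p_k$ if $r_k>0$, and by a down-step at position $p_k$ if $r_k=0$.
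\end{enumerate}
\end{tcolorbox}

\paragraph{The Winning Probability.} We may assume $\F_n(S)>0$. Fix an ordering $\uu$ of $S$, and let
\[
m_k=\min(u_1,\dots,u_k),\qquad y_k=\max(u_k,m_{k-1})\quad(k\ge2).
\]
Thus $y_k$ is the number that becomes a non-minimum at step $k$, and $\{y_2,\dots,y_k\}=\{u_1,\dots,u_k\}\setminus\{m_k\}$. So $(y_2,\dots,y_n)$ is an ordering of $\{s_2,\dots,s_n\}$. The number of terms among $y_2,\dots,y_{k-1}$ that are smaller than $y_k$ is $r_k-1$ if $r_k>0$ (then $y_k=u_k$), and is $0$ if $r_k=0$ (then $y_k=m_{k-1}$).

Apply the increasing map $s_j\mapsto t_j$ to $(y_2,\dots,y_n)$. This gives an ordering $(\tau_2,\dots,\tau_n)$ of $T$ whose relative ranks are exactly the inputs given to $\G_{n-1}$. By induction, $p_k=\tau_k$ for all $k\ge2$ with probability at least $c_{n-1}\F_{n-1}(T)$. Condition on this event, which depends only on the coins of $\G_{n-1}$.

The first guess is correct with probability $1/N$. If the first $k-1$ guesses are correct, then step $k$ starts from $m_{k-1}$, and it is an up-step exactly when $u_k>m_{k-1}$. The larger of $u_k$ and $m_{k-1}$ is $y_k$, so \eqref{eq:pair} holds for these two numbers at position $\tau_k$. Hence $u_k$ is one of the $B^{\tau_k-1}$ outcomes of the step. By \eqref{eq:mass}, all guesses are correct with probability at least
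\[
c_{n-1}\F_{n-1}(T)\cdot\frac1N\cdot\prod_{t\in T}B^{1-t}
=c_{n-1}(1-1/B)^{n-1}\F_n(S)=c_n\F_n(S).\qedhere
\]
\end{proof}

\section{Universal Construction}
\label{sec:universal}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:guess} with $B=\lceil n^2/\eps\rceil$, and let $\F=\F_n$. By Bernoulli's inequality and $\eps\le1$,
\begin{equation}
\label{eq:constant}
c_n\ \ge\ 1-\frac{n(n-1)}{2B}\ \ge\ 1-\frac{\eps}{2}\ \ge\ \frac1{1+\eps}.
\end{equation}
Given a deterministic cardinal algorithm $\alg$, define a randomized ordinal algorithm $\simul$.
\begin{tcolorbox}[frame empty]
At step $k$, give the relative rank of the new element to $\G_n$ and receive a guess $x_k$. Present element $\pi(k)$ with value $x_k$ to $\alg$, and copy its action.
\end{tcolorbox}
If a guess repeats an earlier one, $\simul$ stops consulting $\alg$ and completes its actions to any feasible sequence. One exists, because the earlier guesses extend to a legal input for $\alg$.

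Fix $\sigma$ and $\pi$. For each $n$-element set $S\subseteq[N]$, let $\uu^S$ list the values of the instance $(S,\sigma)$ in the arrival order $\pi$. All the sequences $\uu^S$ have the same relative ranks, namely those that $\simul$ observes. The events ``$\G_n$ outputs $\uu^S$'' are disjoint, and by Lemma~\ref{lem:guess} they have probabilities at least $c_n\F(S)$. When the output is $\uu^S$, the actions of $\simul$ are $\alg((S,\sigma),\pi)$. Since rewards are nonnegative,
\[
\Ex\bigl[R(\simul(\sigma,\pi),\sigma,\pi)\bigr]\ \ge\ c_n\sum_{S}\F(S)\,R(\alg((S,\sigma),\pi),\sigma,\pi).
\]
Average over $\sigma$ and $\pi$, fix the best outcome of the coins of $\G_n$, and apply \eqref{eq:constant}.
\end{proof}

This completes the proof of the theorem. Since the OSI property is used on its own in~\cite{BCFT,BCGY}, we also recover it, with the same range as in~\cite[Lemma~2.4]{GST}. For $S=\{s_1<\dots<s_n\}$ and $I\subseteq[n]$, write $S_I=\{s_i:i\in I\}$, and let $\dtv$ denote total variation distance.

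\begin{corollary}
\label{cor:osi}
For $S\sim\F$ as above, $\dtv(S_I,S_J)\le\eps$ whenever $|I|=|J|$.
\end{corollary}

\begin{proof}
Let $k=|I|$. For a $k$-element set $X$, let $\nu(X)$ be the probability that the first $k$ guesses of $\G_n$, on the inputs $0,1,\dots,k-1$, list $X$ in increasing order. Order each set $S$ by listing first $S_I$ and then $S\setminus S_I$, both increasingly. The relative ranks do not depend on $S$ and begin with $0,1,\dots,k-1$. Summing Lemma~\ref{lem:guess} over all $S$ with $S_I=X$ gives $\nu(X)\ge c_n\Prob[S_I=X]$. The same holds for $J$, so
\[
\dtv(S_I,S_J)=\sum_X\max\bigl(\Prob[S_I=X],\Prob[S_J=X]\bigr)-1\ \le\ \frac1{c_n}-1\ \le\ \eps.\qedhere
\]
\end{proof}

\section{Open Questions}
\label{sec:open}

\begin{enumerate}
\item The tower lower bounds of~\cite{GST,Jakobsen} concern small $\eps$ for a given $n$. How fast must $N$ grow with $n$ in Lemma~\ref{lem:guess} if $c_n$ is replaced by a fixed constant, such as $1/2$?
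\item Our guesser serves every task at once. For a specific task, such as the $(J,K)$-secretary problem, the guesses need not reproduce the entire instance. Can a weaker guessing game give a much smaller range there?
\end{enumerate}

\end{document}
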